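# A non-null set with an $\aleph_1$-saturated null ideal, without iterated forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved, from a measurable cardinal, that there may be a non-null set of reals with no uncountable family of disjoint non-null subsets. We give a short, self-contained proof. The forcing conditions are the positive sets of one finitely additive measure, chosen in the ground model by Zorn's lemma. The same forcing turns any $\sigma$-ideal containing the singletons into the null ideal restricted to a set of reals.

## Annotated Content

§0 Introduction

> [We state Shelah's theorem, compare the proof with earlier work, and fix notation.]

§1 Any $\sigma$-ideal may become a restriction of the null ideal

> [We condition a product measure on finitely many coincidences between blocks of digits. Among the limits of these measures we choose one with a maximal family of null sets, and force with it.]

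§2 The saturated case

> [We apply §1 to the dual of a $\kappa$-complete ultrafilter.]

## §0 Introduction

By a theorem of Gitik and Shelah [GiSh], every set of reals has infinitely many disjoint subsets of the same outer measure as itself. Must a non-null set have uncountably many disjoint non-null subsets? The question goes back to Ulam; see [Sh619] for its history. Komjáth [Ko] showed that for category the answer is consistently negative. The case of measure is the main result of [Sh619], numbered 1.1 there.

**0.1 Theorem** (Shelah). *Let $D$ be a $\kappa$-complete nonprincipal ultrafilter on an uncountable cardinal $\kappa$. There is a c.c.c. forcing $P$ of cardinality $2^\kappa$ which adds pairwise distinct reals $\eta_\xi\in{}^\omega2$ $(\xi<\kappa)$ such that, in $\mathbf V^P$:*

*(a) $A=\{\eta_\xi:\xi<\kappa\}$ is not null;*

*(b) the ideal of null subsets of $A$ is $\aleph_1$-saturated;*

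*(c) for every $Y\subseteq\kappa$, the set $\{\eta_\xi:\xi\in\kappa\setminus Y\}$ is null iff $Y$ belongs to the filter generated by $D$.*

Shelah uses a finite support iteration of Cohen forcing and partial random forcing, with non-transitive memory. The hard part is to show that the intended null sets really are null. It requires automorphisms of the iteration, auxiliary iterations at larger cardinals, and the blueprints and names for finitely additive measures of [Sh592].

Kumar and Shelah later obtained saturation for measure and category together [KuSh1]. They also realized a variety of $\sigma$-ideals as restrictions of the null ideal [KuSh2]. That result is the closest predecessor of Theorem 1.1 below, and we claim no priority for the cases it covers.

Our proof needs no iteration, automorphisms or preservation theorems, and it uses no result of these papers. Its tools are Fubini's theorem, Tychonoff's theorem, Zorn's lemma and elementary forcing.

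We do keep Shelah's plan: each small set $X\subseteq\kappa$ gets a real coding a null set, and $\eta_\xi$ should fall into this set if $\xi\in X$ and be random over its code otherwise. Forcing with an algebra that carries a finitely additive measure is not new; see Kamburelis [Ka]. The maximality argument in 1.5 was suggested by the usual proof that compact semigroups have idempotents [El]. The saturation argument in §2 is the classical one, going back to Prikry [Pr]. Our contribution is the measure of 1.3–1.5, which replaces the iteration. We do not treat the further results in §2 and §3 of [Sh619].

**0.2 Notation.**

1) Leb is Lebesgue measure on ${}^\omega2$. The letters $m,n$ denote positive integers.

2) Divide $\omega$ into consecutive intervals $J_1,J_2,\dots$ with $|J_n|=n$. The *$n$-th block* of $y\in{}^\omega2$ is $y[n]=y\restriction J_n$. Put
$$N(y)=\{z\in{}^\omega2: z[n]=y[n]\text{ for infinitely many }n\}.$$
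This set is null, since $\sum_n2^{-n}<\infty$.

3) An ideal is *$\aleph_1$-saturated* if there is no uncountable family of sets outside it whose pairwise intersections lie in it. For a $\sigma$-ideal it suffices to consider disjoint families: list $\aleph_1$ of the sets in type $\omega_1$ and subtract from each its predecessors.

We also recall a standard fact.

**0.3 Fact.** *For every null set $N\subseteq{}^\omega2$ there are clopen sets $U_n$ with $\operatorname{Leb}(U_n)\le2^{-n}$ such that each point of $N$ is in $U_n$ for infinitely many $n$.*

*Proof.* For each $m$, cover $N$ by countably many basic clopen sets of total measure at most $2^{-m-1}$. Merge these covers into one sequence, keeping repetitions. Cut it into consecutive finite pieces so that the total measure from the $n$-th piece onward is at most $2^{-n}$. Let $U_n$ be the union of the $n$-th piece. $\square_{0.3}$

## §1 Any $\sigma$-ideal may become a restriction of the null ideal

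Here is the idea. Given an ideal $I$ on $\kappa$, we add reals $\eta_\xi$ for $\xi<\kappa$ and $\eta_X$ for $X\in I$, and we want $\eta_\xi\in N(\eta_X)$ whenever $\xi\in X$. Mutually random reals fail to do this, so we condition the product measure on events of the form "$\eta_\xi$ and $\eta_X$ have the same $n$-th block".

If each $n$ is used at most once, then $\eta_\xi$ remains independent of the family consisting of the other $\eta_\zeta$ and the $\eta_X$ with $\xi\notin X$. The resulting estimates pass to finitely additive limits, and they keep sets outside $I$ non-null. It remains to find a limit in which no positive set excludes all further coincidences. A limit with as many null sets as possible has this property.

**1.1 Theorem.** *Let $I$ be a proper $\sigma$-ideal on a cardinal $\kappa$, containing all singletons. There is a c.c.c. forcing $P$ of cardinality $|I|^{\aleph_0}$ which adds pairwise distinct reals $\eta_\xi\in{}^\omega2$ $(\xi<\kappa)$ such that, in $\mathbf V^P$, for every $Y\subseteq\kappa$,*
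$$\{\eta_\xi:\xi\in Y\}\text{ is null}\iff Y\subseteq X\text{ for some }X\in I.$$

The proof occupies 1.2–1.9. Through 1.5 we work in the ground model $\mathbf V$.

**1.2 Convention.** Let $\Lambda$ be the disjoint union of $\kappa$ and $I$. Let $\Omega=({}^\omega2)^\Lambda$, with points $x=\langle x_v:v\in\Lambda\rangle$. Let $\mathcal B$ be the product of the Borel $\sigma$-algebras, and $\mu$ the product of the Lebesgue measures.

Each member of $\mathcal B$ has a countable *support* $w\subseteq\Lambda$. This means that it has the form $\{x:x\restriction w\in B\}$ with $B\subseteq({}^\omega2)^w$ Borel. We have $|\mathcal B|=|\Lambda|^{\aleph_0}=|I|^{\aleph_0}$.

An *edge* is a pair $e=(\xi,X)$ with $\xi\in X\in I$. For such a pair put
$$E_n(e)=\{x\in\Omega:x_\xi[n]=x_X[n]\}.$$
Then $\mu(E_n(e))=2^{-n}$. Events of this form with distinct indices $n$ are mutually independent.

**1.3 Definition.** Let $M_m$ be the set of conditional measures $\mu(\,\cdot\mid C)$ on $\mathcal B$, where
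$$C=E_{n_1}(e_1)\cap\dots\cap E_{n_k}(e_k),\qquad m\le n_1<\dots<n_k,$$
and $e_1,\dots,e_k$ are edges, not necessarily distinct. We allow $k=0$, so $\mu\in M_m$.

Let $K_m$ be the closure of $M_m$ in the product space $[0,1]^{\mathcal B}$, and let $K=\bigcap_mK_m$.

The sets $K_m$ are compact and decreasing, and $\mu\in K$. Their members are finitely additive probability measures on $\mathcal B$, since such measures form a closed subset of $[0,1]^{\mathcal B}$.

**1.4 Fact.** *Let $w\subseteq\Lambda$ be countable, and put*
$$Z(w)=(w\cap\kappa)\cup\bigcup(w\cap I),$$
*which is a member of $I$. Let $\xi\in\kappa\setminus Z(w)$. Suppose that $B\subseteq({}^\omega2)^w\times{}^\omega2$ is Borel and $\operatorname{Leb}\{z:(u,z)\in B\}\le\varepsilon$ for every $u$. Then every $\nu\in K$ satisfies*
$$\nu\{x:(x\restriction w,x_\xi)\in B\}\le\varepsilon.$$

*Proof.* The inequality is a closed condition on $\nu$, so it suffices to check it for $\nu=\mu(\,\cdot\mid C)$ with $C$ as in 1.3. Write $e_j=(\xi_j,X_j)$.

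As the $n_j$ are distinct, $\nu$ is the distribution of the point $x'$ obtained as follows: choose $x$ according to $\mu$, and for each $j$ overwrite the block $x_{X_j}[n_j]$ by $x_{\xi_j}[n_j]$. Here $x'_\xi=x_\xi$, while $x'\restriction w$ is computed from the coordinates of $x$ in
$$w\cup\{\xi_j:X_j\in w\}.$$
This set does not contain $\xi$, because $\xi\notin Z(w)$. So $x'_\xi$ has distribution Leb and is independent of $x'\restriction w$. Now apply Fubini's theorem. $\square_{1.4}$

**1.5 Main Fact.** *There is $\nu\in K$ with the following property. If $p\in\mathcal B$, $\nu(p)>0$ and $e$ is an edge, then $\nu(p\cap E_n(e))>0$ for infinitely many $n$.*

*Proof.* For $\rho\in K$ let $\mathcal N(\rho)=\{b\in\mathcal B:\rho(b)=0\}$. Suppose the families $\mathcal N(\rho_i)$ form a chain under inclusion. Then the sets
$$\{\rho\in K:\mathcal N(\rho)\supseteq\mathcal N(\rho_i)\}$$
form a chain of nonempty compact sets, so they have a common point. By Zorn's lemma there is therefore $\nu\in K$ with $\mathcal N(\nu)$ maximal. We show that this $\nu$ works.

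Fix an edge $e$. Define a continuous map $\Phi_n:\mathbb R^{\mathcal B}\to\mathbb R^{\mathcal B}$ by
$$\Phi_n(\rho)(b)=2^n\rho(b\cap E_n(e)).$$
Let $\rho=\mu(\,\cdot\mid C)\in M_{n+1}$, with $C$ as in 1.3. Then $E_n(e)$ is independent of $C$, so
$$\Phi_n(\rho)=\mu(\,\cdot\mid E_n(e)\cap C)\in M_n.$$
By continuity, $\Phi_n$ maps $K_{n+1}$ into $K_n$. In particular $\Phi_n(\nu)\in K_n$ for all $n$. Since the $K_n$ are compact and decreasing, the sequence $\langle\Phi_n(\nu):n\ge1\rangle$ has a cluster point $\nu'\in K$.

If $\nu(b)=0$, then $\Phi_n(\nu)(b)=0$ for all $n$, so $\nu'(b)=0$. By maximality, $\mathcal N(\nu')=\mathcal N(\nu)$.

Now suppose that $\nu(p\cap E_n(e))=0$ for all large $n$. Then $\Phi_n(\nu)(p)=0$ for all large $n$. Hence $\nu'(p)=0$, and so $\nu(p)=0$. $\square_{1.5}$

**1.6 Definition/Fact.** Fix $\nu$ as in 1.5, and let
$$P=\{p\in\mathcal B:\nu(p)>0\},$$
where smaller sets are stronger conditions.

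1) Conditions $p,q$ are incompatible iff $\nu(p\cap q)=0$. So an antichain has at most $n$ members of measure $\ge1/n$, and $P$ is c.c.c. Of each member of $\mathcal B$ and its complement, at least one is in $P$. Hence $|P|=|\mathcal B|=|I|^{\aleph_0}$.

2) Let $G\subseteq P$ be generic over $\mathbf V$. By finite additivity, for each $b\in\mathcal B$ the conditions contained in $b$ or disjoint from $b$ are dense. So $G$ is an ultrafilter of the ground model algebra $\mathcal B$. For $v\in\Lambda$ define $\eta_v\in{}^\omega2$ by
$$\eta_v(i)=j\iff\{x:x_v(i)=j\}\in G.$$

3) Let $\varphi(x)$ be a Boolean combination of finitely many statements "$x_v(i)=j$". Since $G$ is an ultrafilter, $\langle\eta_v:v\in\Lambda\rangle$ satisfies $\varphi$ iff $\{x:\varphi(x)\}\in G$.

**1.7 Fact.** *The reals $\eta_\xi$ $(\xi<\kappa)$ are pairwise distinct.*

*Proof.* Let $\xi\ne\zeta$ and $b_n=\{x:x_\xi[n]=x_\zeta[n]\}$. By 1.4 with $w=\{\zeta\}$, we have $\nu(b_n)\le2^{-n}$. So for any $p\in P$ and all large $n$, the set $p\setminus b_n$ is a condition. By 1.6(3) it forces $\eta_\xi\ne\eta_\zeta$. $\square_{1.7}$

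**1.8 Fact.** *If $X\in I$, then $\{\eta_\xi:\xi\in X\}$ is null in $\mathbf V[G]$.*

*Proof.* Let $\xi\in X$ and $e=(\xi,X)$. Given $p\in P$ and $m$, by 1.5 there is $n\ge m$ such that $p\cap E_n(e)$ is a condition. By 1.6(3) it forces $\eta_\xi[n]=\eta_X[n]$. By genericity this equality holds for infinitely many $n$. Thus $\{\eta_\xi:\xi\in X\}$ is contained in the null set $N(\eta_X)$. $\square_{1.8}$

**1.9 Fact.** *If $N\in\mathbf V[G]$ is a null set, then $\{\xi<\kappa:\eta_\xi\in N\}$ is contained in a member of $I$.*

*Proof.* In $\mathbf V[G]$ choose $\langle U_n:n\ge1\rangle$ for $N$ as in 0.3. Take a name for this sequence such that each $\dot U_n$ is forced to be clopen of measure at most $2^{-n}$. We identify clopen sets with their finite codes.

Work in $\mathbf V$. For each $n$ choose a maximal antichain $\{a_{n,i}:i<k_n\}$, where $k_n\le\omega$, and clopen sets $U_{n,i}$ such that $a_{n,i}\Vdash\dot U_n=U_{n,i}$. Replacing $a_{n,i}$ by $a_{n,i}\setminus\bigcup_{j<i}a_{n,j}$ removes only a finite union of $\nu$-null sets. So we may assume that, for each $n$, the sets $a_{n,i}$ are pairwise disjoint.

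Let $w$ be a countable common support of all the $a_{n,i}$. Since $Z(w)\in I$, it suffices to show that $\eta_\xi\notin N$ for every $\xi\in\kappa\setminus Z(w)$. Fix such a $\xi$ and put
$$b_m=\bigcup_{n\ge m}\ \bigcup_{i<k_n}\{x\in a_{n,i}:x_\xi\in U_{n,i}\}\in\mathcal B.$$
Once $x\restriction w$ is fixed, for each $n$ at most one $i$ has $x\in a_{n,i}$. Hence the values of $x_\xi$ which put $x$ in $b_m$ form a set of Lebesgue measure at most $\sum_{n\ge m}2^{-n}$. By 1.4,
$$\nu(b_m)\le2^{1-m}.$$
So for every $p\in P$, the set $p\setminus b_m$ is a condition when $m$ is large.

By genericity there are $q\in G$ and $m$ with $q\cap b_m=\emptyset$. Let $n\ge m$, and take $i$ with $a_{n,i}\in G$. Then $q\cap a_{n,i}\in G$, and
$$q\cap a_{n,i}\subseteq\{x:x_\xi\notin U_{n,i}\}.$$
By 1.6(3), $\eta_\xi\notin U_{n,i}=U_n$. This holds for all $n\ge m$, so $\eta_\xi\notin N$. $\square_{1.9}$

*Proof of 1.1.* The chain condition and the cardinality of $P$ are given by 1.6(1), and the reals are distinct by 1.7. The implication from right to left follows from 1.8. For the converse, apply 1.9 to $N=\{\eta_\xi:\xi\in Y\}$. $\square_{1.1}$

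**1.10 Remark.** The measure $\nu$ is not countably additive. Indeed $\nu(E_n(e))=2^{-n}$, whereas 1.5 gives $\nu(\bigcup_{n\ge m}E_n(e))=1$ for every $m$. Accordingly, the generic point need not lie in every set coded by a member of $G$. We used this only for sets determined by finitely many digits, where it is 1.6(3).

## §2 The saturated case

*Proof of 0.1.* Let $I=\{X\subseteq\kappa:\kappa\setminus X\in D\}$. This is a proper $\sigma$-ideal containing all singletons, and $|I|^{\aleph_0}=2^\kappa$. Take $P$ and the $\eta_\xi$ from 1.1. Clause (c) is the equivalence in 1.1 applied to $\kappa\setminus Y$. Clause (a) holds because $\kappa\notin I$.

Suppose that (b) is not forced. By 0.2(3) and 1.1, there are $p\in P$ and names $\dot Y_\alpha$ $(\alpha<\omega_1)$ such that $p$ forces the $\dot Y_\alpha$ to be pairwise disjoint subsets of $\kappa$, none contained in a member of $I$. In $\mathbf V$ let
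$$S_\alpha=\{\xi<\kappa:\text{some condition }q\subseteq p\text{ forces }\xi\in\dot Y_\alpha\}.$$
Since $p\Vdash\dot Y_\alpha\subseteq S_\alpha$, we have $S_\alpha\notin I$. Conditions contained in $p$ which put the same $\xi$ into different $\dot Y_\alpha$ are incompatible. So by the c.c.c.,

$(*)$ each $\xi<\kappa$ belongs to $S_\alpha$ for only countably many $\alpha$.

But $D$ is an ultrafilter, so every $S_\alpha$ is in $D$. As $\kappa$ is measurable, $\kappa>\aleph_1$, and hence $\bigcap_{\alpha<\omega_1}S_\alpha\in D$. This contradicts $(*)$. $\square_{0.1}$

**2.1 Remark.** The two variants mentioned in [Sh619, 1.2] also follow.

1) The reals may be taken in $\mathbb R$. After a change on a countable set, binary expansion is a measure preserving Borel isomorphism between ${}^\omega2$ and $[0,1]$.

2) It suffices that $D$ be a proper $\aleph_2$-complete filter whose dual ideal $I$ is $\aleph_1$-saturated and contains the singletons. In this case $|P|\le2^\kappa$, and only the last paragraph of the proof changes. The sets $W_\beta=\bigcup_{\alpha\ge\beta}S_\alpha$ $(\beta<\omega_1)$ are decreasing and outside $I$. By $(*)$ their intersection is empty. So by $\aleph_2$-completeness, for each $\beta$ there is $\gamma\in(\beta,\omega_1)$ with $W_\beta\setminus W_\gamma\notin I$. Recursion now gives $\aleph_1$ disjoint sets outside $I$, a contradiction.
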